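\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\phi{\varphi}
\newcommand{\To}{\Rightarrow}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\CPC}{\mathsf{CPC}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\Bd}{\mathsf{Bd_2}}
\newcommand{\GSc}{\mathsf{GSc}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\RM}{\mathsf{RM^e}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tP}{\tilde{\Pi}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\rs}{{\restriction}}

\begin{document}

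\title{Semi-analytic Calculi Beyond Craig Interpolation:\\ An Exact Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai and Jalali proved that a (multimodal) substructural logic with a semi-analytic sequent calculus has the Craig Interpolation Property, CIP. We turn this implication into an equivalence. A logic has a semi-analytic calculus if and only if it has a strictly stronger property, which we call \emph{base interpolation}. The equivalence persists when analytic cuts and rules with several main formulas are admitted. On the positive side, all seven consistent superintuitionistic logics with the CIP, and all eight consistent extensions of $\RM$ with the CIP, have finite semi-analytic calculi. On the negative side, eight normal extensions of $\Sf$ have the CIP but no semi-analytic calculus. They include the six logics whose CIP was established by Santschi and Vooijs in 2026. Altogether, the numbers of consistent extensions of $\mathsf{IMTL}$, \textsf{\L}, $\mathsf{BL}$, $\RM$, $\IPC$, $\Sf$ and $\mathsf{Grz}$ with a semi-analytic calculus are exactly $1$, $1$, $3$, $8$, $7$, $28$ and $6$, where only normal extensions are counted in the modal cases.
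\end{abstract}

\section{Introduction}

To show that a logic has a sequent calculus of a prescribed shape, one writes the calculus down. To show that it has none, one needs a property shared by the logics of all such calculi. Iemhoff \cite{Iem} initiated this approach with uniform interpolation as the shared property. Akbar Tabatabai and Jalali \cite{AJ,AJu} developed it under the name \emph{universal proof theory}. They isolated the \emph{semi-analytic} rules, which leave their contexts untouched and whose premises use only atoms of the main formula. The main theorem of \cite{AJ} says that a multimodal extension of $\mathsf{FL_e}$ with a semi-analytic calculus has the Craig Interpolation Property (CIP). The recent survey \cite{GJK} gives an account of this theorem and its variants.

The theorem is silent about the logics that do have the CIP. Its applications are therefore upper bounds: at most $7$ consistent extensions of $\IPC$, at most $8$ of $\RM$, and at most $37$ normal extensions of $\Sf$ can have a semi-analytic calculus. No further study of the CIP can lower the last bound, since Santschi and Vooijs \cite{SV} have shown that all $37$ candidates (the inconsistent logic among them) have the CIP.

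In this paper we identify the exact invariant. To a logic $L$ we attach a \emph{base calculus} $\B_L$, consisting of the underlying substructural calculus and the rule $(K)$ for the modalities that are normal in $L$. We say that $L$ has the \emph{Base Interpolation Property} (BIP) if all formulas of a valid sequent can be replaced simultaneously by interpolants so that the resulting sequent is provable already in $\B_L$. Our main result, Theorem~\ref{main}, improves that of \cite{AJ} in three ways:
\begin{itemize}
\item the conclusion is strengthened from the CIP to the BIP;
\item the hypothesis is weakened to allow analytic cuts, rules with several main formulas, and contextual axioms in the language without $\top$ and $\bot$;
\item the converse holds: every logic with the BIP has a semi-analytic calculus. The calculus can be taken finite if the logic is finitely axiomatizable and has finitely many modalities (Theorem~\ref{finite}).
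\end{itemize}

On the positive side, we show that the bounds of \cite{AJ} for $\IPC$, $\RM$, $\mathsf{BL}$, $\mathsf{IMTL}$, \textsf{\L} and $\mathsf{Grz}$ are attained. On the negative side, we show that the bound for $\Sf$ is not. Exactly $28$ of the $36$ consistent normal extensions of $\Sf$ with the CIP have a semi-analytic calculus. To our knowledge, the other eight are the first logics shown to have the CIP and no such calculus. One of them is the logic of a frame with five points.

Several earlier ideas enter the proofs. Restricting the instances of axioms by the atoms of the goal goes back to the simple substitution property of Hosoi and Sasaki \cite{Sas}, and underlies the bounded-analytic calculi of Ciabattoni, Lang and Ramanayake \cite{CLR}. Our restriction is different: each theorem used must fit inside the atoms of a \emph{single} formula of the sequent. Interpolants for many formulas at once appear as the symmetric interpolants of Jhala and McMillan \cite{JM}, without the passage to a weaker logic. It is known that analytic cuts are compatible with Maehara's method; see \cite{KO,GJK}. Cut-free calculi of other shapes for the interpolable intermediate logics are given in \cite{AFM}. Our model constructions are versions, for many formulas, of the amalgamation arguments in \cite{GM,MM}, and use the maximal-point technique familiar from $\mathsf{Grz}$ \cite{Boo}. One counterexample adapts the standard parity example of relations that are pairwise but not jointly consistent; cf.\ \cite{BFMY}.

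\section{Preliminaries}

We use the framework of \cite{AJ}, and refer to \cite{GJKO,CZ} for standard facts on substructural and modal logics. For an index set $I$, the \emph{unbounded} language is $\{\wedge,\vee,\to,*,0,1\}\cup\{!^\alpha\mid\alpha\in I\}$. The \emph{bounded} language also has $\top$ and $\bot$. We write $V(\phi)$ for the set of atoms of $\phi$, and put $\neg\phi=\phi\to0$ and $\phi+\psi=\neg(\neg\phi*\neg\psi)$. For a finite multiset $\Gamma$, the formulas $\prod\Gamma$ and $\sum\Gamma$ are its $*$-product and $+$-sum, with $\prod\varnothing=1$ and $\sum\varnothing=0$.

A \emph{logic} is a set of formulas closed under substitution, modus ponens and adjunction. A sequent $S=(\Gamma\To\Delta)$ is a pair of finite multisets. It is \emph{$L$-valid} if $\iota(S)=\prod\Gamma\to\sum\Delta$ belongs to $L$. In the \emph{single-conclusion format} only sequents with $|\Delta|\le1$ are used; in the \emph{multi-conclusion format} there is no restriction. Rules are schemes built from formulas and context variables $\tG,\tD,\dots$, and are instantiated by substitution. A \emph{calculus for $L$} is a set of rules that proves exactly the $L$-valid sequents. Its rules necessarily preserve $L$-validity. A logic $L$ has the \emph{CIP} if, whenever $\phi\to\psi\in L$, there is $\theta$ with $\phi\to\theta\in L$, $\theta\to\psi\in L$ and $V(\theta)\subseteq V(\phi)\cap V(\psi)$.

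\subsection{Substructural and linear calculi}

The calculus $\mathbf{CFL_e}$ has the axioms $p\To p$, $\To1$ and $0\To$, the rules $(1w)$ and $(0w)$ that add $1$ on the left and $0$ on the right, the usual left and right rules for $\wedge,\vee,*,\to$, and cut. The rules $(R\wedge)$ and $(L\vee)$ share their contexts, while $(R*)$, $(L{\to})$ and cut combine them. Adding the axioms $\tG\To\top,\tD$ and $\tG,\bot\To\tD$ gives $\mathbf{MALL}$. The single-conclusion versions are $\mathbf{FL_e}$ and $\mathbf{IMALL}$.

Until Section~\ref{apps}, we fix a language and a format, and write $\B$ for the corresponding one of these four calculi. We also fix a logic $L$ containing all theorems of $\B$. Then $L$ is closed under $*$, and all rules of $\B$ preserve $L$-validity \cite[Lemma 5.8]{AJ}. The sequents $S$ and $\To\iota(S)$ are derivable from each other in $\B$.

\subsection{Semi-analytic calculi}

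Bars denote finite, possibly empty, multisets of formulas. In the multi-conclusion format, consider rules of the form
\begin{equation}\label{mform}
\frac{\{\tG_i,\bar\mu_{ir}\To\bar\nu_{ir},\tD_i\mid i\le n,\ r\le k_i\}}
{\tG_1,\dots,\tG_n,\bar\mu\To\bar\nu,\tD_1,\dots,\tD_n}.
\end{equation}
In the single-conclusion format, consider rules of the form
\begin{equation}\label{sform}
\frac{\{\tP_j,\bar\eta_{js}\To\bar\rho_{js}\mid j\le m,\ s\le l_j\}\qquad\{\tG_i,\bar\mu_{ir}\To\tD_i\mid i\le n,\ r\le k_i\}}
{\tP_1,\dots,\tP_m,\tG_1,\dots,\tG_n,\bar\mu\To\bar\nu,\tD_1,\dots,\tD_n},
\end{equation}
where $|\bar\rho_{js}|\le 1$, $|\bar\nu|\le1$, and $n=0$ if $\bar\nu\ne\varnothing$. The context variables are pairwise distinct, and the indices start at $1$. The members of $\bar\mu,\bar\nu$ are the \emph{main} formulas. Each index $i$ or $j$ determines a \emph{block}, consisting of its context variables and its premises. A block without premises is \emph{idle}.

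A rule of one of these forms is \emph{semi-analytic} if it has exactly one main formula and this formula contains all atoms of the rule. The \emph{focused axioms} are
\[
\mu\To\mu,\qquad \To\bar\mu,\qquad \bar\mu\To,\qquad \tG,\bar\mu\To\tD,\qquad \tG\To\bar\mu,\tD,
\]
where all members of $\bar\mu$ have the same atoms, or their single-conclusion versions. The last two are called \emph{contextual}. The \emph{modal rules} are the rules
\begin{equation}\label{modal}
\frac{\tG_0,\tG_1,\dots,\tG_k,!^{\gamma_1}\tS_1,\dots,!^{\gamma_l}\tS_l\To p}
{!^\alpha\tG_0,!^{\beta_1}\tG_1,\dots,!^{\beta_k}\tG_k,!^{\gamma_1}\tS_1,\dots,!^{\gamma_l}\tS_l\To{!^\alpha p}}
\end{equation}
and their \emph{$D$-versions}, in which both succedents are also allowed to be empty. The case $k=l=0$ of \eqref{modal} is called $(K_\alpha)$.

\begin{dfn}
A calculus is \emph{semi-analytic} if it consists of semi-analytic rules, modal rules and focused axioms, with no contextual axioms if the language is unbounded.
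\end{dfn}

\begin{thm}[{\cite[Theorem 5.7 and Corollary 5.9]{AJ}}]\label{old}
Let $G$ be a semi-analytic calculus for $L$, and let $G\vdash\Sigma,\Lambda\To\Theta,\Omega$, where $\Theta=\varnothing$ in the single-conclusion format. Then there is a formula $C$ with $V(C)\subseteq V(\Sigma,\Theta)\cap V(\Lambda,\Omega)$ such that $G$ proves $\Sigma\To C,\Theta$ and $\Lambda,C\To\Omega$. In particular, $L$ has the CIP.
\end{thm}

\section{Local derivability}

In this section we introduce the base calculus, together with the notion that connects semi-analytic calculi with base interpolation.

\begin{dfn}
Let $N(L)$ be the set of $\alpha\in I$ such that $(K_\alpha)$ preserves $L$-validity. The \emph{base calculus} $\B_L$ is $\B$ together with the rules $(K_\alpha)$ for $\alpha\in N(L)$.
\end{dfn}

Every sequent provable in $\B_L$ is $L$-valid. If there are no modalities, then $\B_L$ is just $\B$.

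\begin{dfn}
A formula $\chi$ is \emph{covered} by a sequent $S$ if $V(\chi)=\varnothing$ or $V(\chi)\subseteq V(\phi)$ for some formula $\phi$ of $S$. The members of $L$ covered by $S$ are the \emph{local theorems} for $S$, and $\Loc_L(S)$ is the set of them. The sequent $S$ is \emph{locally derivable} if it is derivable in $\B_L$ from the sequents $\To\tau$ with $\tau\in\Loc_L(S)$. No substitution may be applied to these assumptions. The logic $L$ is \emph{local} if every $L$-valid sequent is locally derivable.
\end{dfn}

We often use the following observation. If every formula of $S'$ is covered by $S$, then so is every formula covered by $S'$. In particular, $\Loc_L(S')\subseteq\Loc_L(S)$.

\subsection{Cut elimination}

\begin{lem}\label{cut}
The calculus $\B_L$ has cut elimination. Without cut, it is a semi-analytic calculus for its set of theorems.
\end{lem}
\begin{proof}
Use the usual proof for $\B$, by induction on the cut formula and on the sum of the heights of the two premises. A cut formula in the context of a non-modal rule is permuted upwards as usual. The only new case is that both premises are obtained by $(K_\alpha)$, from $\Gamma\To\phi$ and $\phi,\Sigma\To\psi$, and the cut formula is $!^\alpha\phi$. Here we cut on $\phi$ and then apply $(K_\alpha)$. The second claim follows by inspection of the rules.
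\end{proof}

\begin{lem}\label{ded}
A sequent $S=(\Gamma\To\Delta)$ is locally derivable if and only if $T,\Gamma\To\Delta$ has a cut-free proof in $\B_L$ for some finite multiset $T$ of local theorems for $S$.
\end{lem}
\begin{proof}
From right to left, use cuts. For the other direction, we show by induction that every sequent of the derivation becomes provable in $\B_L$ when suitable members of $\Loc_L(S)$ are added to its antecedent. Lemma~\ref{cut} then gives the claim.

An assumption $\To\tau$ becomes $\tau\To\tau$, and axioms need no addition. At $(K_\alpha)$, the multiset $T$ becomes $!^\alpha T$. Its members are again local theorems, because $\alpha\in N(L)$. At $(R\wedge)$ and $(L\vee)$, let $T_1$ and $T_2$ be the multisets for the two premises. By $(1w)$ and $(L\wedge)$, the multiset $\{\tau\wedge1\mid\tau\in T_1\cup T_2\}$ works for both, and the rule applies. At every other rule, take the union of the multisets for the premises.
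\end{proof}

\begin{lem}\label{change}
Let $L_0\subseteq L$ be a local logic containing the theorems of $\B$, with $N(L_0)\subseteq N(L)$. Suppose that for every $L$-valid $S=(\Gamma\To\Delta)$ there is a finite multiset $T$ from $\Loc_L(S)$ such that $S'=(T,\Gamma\To\Delta)$ is $L_0$-valid. Then $L$ is local.
\end{lem}
\begin{proof}
The sequent $S'$ is derivable in $\B_{L_0}\subseteq\B_L$ from $\Loc_{L_0}(S')\subseteq\Loc_L(S)$. Now cut out $T$.
\end{proof}

\section{Generalized semi-analytic calculi}

We now enlarge the class of calculi, and show that each inference in the larger class can be simulated in $\B_L$ with local theorems.

\begin{dfn}
A rule of the form \eqref{mform} or \eqref{sform} is \emph{dominated} if it has no atoms or one of its main formulas contains all its atoms. A \emph{generalized semi-analytic calculus for $L$} is a set $G$ of dominated rules and modal rules such that
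\begin{itemize}
\item every rule of $G$ preserves $L$-validity, and
\item every $L$-valid sequent $S$ has a proof in $G$ plus cut in which all cut formulas are covered by $S$.
\end{itemize}
\end{dfn}

\begin{exam}
All semi-analytic rules and all focused axioms are dominated; a contextual axiom has one idle block. The rule that infers $\tG,p,p\to q\To\tD$ from $\tG,q\To\tD$ is dominated but not semi-analytic. A cut on a subformula of the end-sequent is always permitted.
\end{exam}

\begin{lem}\label{rules}
Let $S_1,\dots,S_h/S$ be an instance of a dominated or modal rule that preserves $L$-validity. Then
\begin{enumerate}
\item[(a)] every formula of $S_1,\dots,S_h$ is covered by $S$, and
\item[(b)] $S$ is derivable in $\B_L$ from $S_1,\dots,S_h$ and $\Loc_L(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate from the forms of the rules. For (b), call a sequent $S'$ \emph{small} if $\iota(S')\in\Loc_L(S)$. Small sequents are derivable from $\Loc_L(S)$, so we may use them freely. There are three cases.

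\medskip\noindent
$(i)$ \emph{The rule has the form \eqref{mform}.} Write $\Gamma_i$, $\Delta_i$, $\bar\phi_{ir}$, $\bar\psi_{ir}$, $\bar\phi$, $\bar\psi$ for the instances of $\tG_i$, $\tD_i$, $\bar\mu_{ir}$, $\bar\nu_{ir}$, $\bar\mu$, $\bar\nu$. For a non-idle block $i$, put
\[
A_i=\bigwedge_r\iota(\bar\phi_{ir}\To\bar\psi_{ir}).
\]
From the premises of this block we derive in $\B$ the sequent
\begin{equation}\label{block}
\Gamma_i\To A_i,\Delta_i.
\end{equation}
Moreover, $\B$ proves $A_i,\bar\phi_{ir}\To\bar\psi_{ir}$ for every $r$. Consider the \emph{test instances} of the rule: the atoms are instantiated as before, and $\tG_i:=\{A_i\}$ and $\tD_i:=\varnothing$ for the non-idle blocks. Whatever is put in the idle blocks, the premises of a test instance are $L$-valid. Hence so is its conclusion.

Suppose there is an idle block. Put a fresh atom $q$ in its antecedent context, and leave all other idle contexts empty. The conclusion yields $q\to\xi\in L$ for some $\xi$ not containing $q$. Replacing the atoms of $\xi$ by $1$, we get an atom-free formula $t$ with $\chi\to t\in L$ for every $\chi$. So the sequents $(\To t)$, $(\gamma,t\To t)$ and $(t\To t,\delta)$ are small for all formulas $\gamma,\delta$ of $S$. Put $A_i=t$ for each idle block. Cuts on these small sequents give \eqref{block} for the idle blocks too.

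Finally, the test instance with $\tG_i:=\{A_i\}$ and $\tD_i:=\varnothing$ for all $i$ shows that $A_1,\dots,A_n,\bar\phi\To\bar\psi$ is $L$-valid. It is small, because the rule is dominated. Cutting it with the sequents \eqref{block} gives $S$.

\medskip\noindent
$(ii)$ \emph{The rule has the form \eqref{sform}.} At most one $\tD_i$ is instantiated by a nonempty multiset $\{\delta\}$. If there is one, call its block \emph{distinguished}. All other blocks, of either kind, are treated as in $(i)$, with empty succedent contexts. If there is no distinguished block, we are done.

Otherwise, let $i$ be distinguished. If it is not idle, put $D=\bigvee_r\prod\bar\phi_{ir}$. Its premises give $\Gamma_i,D\To\delta$, and $\B$ proves every $\bar\phi_{ir}\To D$. In the test instances we take $\tG_i:=\varnothing$ and $\tD_i:=\{D\}$.

If it is idle, a test instance with $\tD_i:=\{q\}$, for a fresh $q$, yields $\xi\to q\in L$ for some $\xi$ not containing $q$. As before, we obtain an atom-free $D$ with $D\to\chi\in L$ for every $\chi$. The small sequents $(D\To\delta)$ and $(\gamma,D\To D)$, for $\gamma\in\Gamma_i$, again give $\Gamma_i,D\To\delta$.

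In both cases, the test instance with $\tG_i:=\varnothing$ and $\tD_i:=\{D\}$ shows that $\bar A,\bar\phi\To D$ is small, where $\bar A$ lists the formulas attached to the other blocks. Cuts give $S$.

\medskip\noindent
$(iii)$ \emph{The rule is modal.} Taking all contexts but $\tG_0$ empty shows that $\alpha\in N(L)$. Applying the rule to identity sequents shows that
\[
!^{\beta_j}\chi\To{!^\alpha\chi}\qquad\text{and}\qquad !^{\gamma_j}\chi\To{!^\alpha!^{\gamma_j}\chi}
\]
are $L$-valid for every $\chi$. If the premise has a formula in its succedent, apply $(K_\alpha)$ to it and cut with small sequents of these two forms. If the succedent is empty, first apply $(0w)$, proceed in the same way, and finally cut with $!^\alpha0\To$. This last sequent is small, as the $D$-version of the rule infers it from $0\To$.
\end{proof}

\section{Base Interpolation Property}

\begin{dfn}\label{bip}
The logic $L$ has the \emph{Base Interpolation Property (BIP)} if, for every $L$-valid sequent $\phi_1,\dots,\phi_k\To\phi_{k+1},\dots,\phi_n$ with $n\ge1$, there are formulas $\theta_1,\dots,\theta_n$ such that
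\begin{enumerate}
\item $V(\theta_i)\subseteq V(\phi_i)\cap\bigcup_{j\ne i}V(\phi_j)$ for all $i$;
\item $\phi_i\to\theta_i\in L$ for $i\le k$, and $\theta_i\to\phi_i\in L$ for $i>k$;
\item $\B_L\vdash\theta_1,\dots,\theta_k\To\theta_{k+1},\dots,\theta_n$.
\end{enumerate}
\end{dfn}

For the sequent $\phi_1\To\phi_2$, the formula $\theta_1$ is a Craig interpolant. Hence the BIP implies the CIP. Theorem~\ref{neg} will show that the converse fails.

\begin{thm}\label{main}
In either language and either format, the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ has a semi-analytic calculus;
\item[(ii)] $L$ has a generalized semi-analytic calculus;
\item[(iii)] $L$ is local;
\item[(iv)] $L$ has the BIP.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\To$(ii) is clear.

(ii)$\To$(iii). Take a proof of an $L$-valid sequent $S$ in which all cut formulas are covered by $S$. By Lemma~\ref{rules}(a) and induction from the root, every formula in the proof is covered by $S$. Hence $\Loc_L(S')\subseteq\Loc_L(S)$ for every sequent $S'$ in the proof. Cut is a rule of $\B_L$. Replacing every other inference by the derivation from Lemma~\ref{rules}(b) shows that $S$ is locally derivable.

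(iii)$\To$(iv). Let $S$ be as in Definition~\ref{bip}, and take $T$ from Lemma~\ref{ded}. Split $T$ into $T_1,\dots,T_n$ with $V(T_i)\subseteq V(\phi_i)$, and put $\tau_i=\prod T_i\in L$. Let $\theta_i=\tau_i*\phi_i$ for $i\le k$, and $\theta_i=\tau_i\to\phi_i$ for $i>k$. Then conditions 2 and 3 hold, and $V(\theta_i)\subseteq V(\phi_i)$.

By Lemma~\ref{cut}, Theorem~\ref{old} applies to the cut-free part of $\B_L$. For $i=1,\dots,n$ in turn, split the sequent in condition 3 into $\theta_i$ and the rest, and replace $\theta_i$ by the interpolant. We place $\theta_i$ in $\Sigma$ if $i\le k$, and in $\Omega$ otherwise. Each step preserves conditions 2 and 3, and secures condition 1 for $i$.

(iv)$\To$(i). Let $G_L$ consist of the rules of $\B_L$ other than cut, the focused axiom $(\,\To\,)$ if the empty sequent is $L$-valid, and all rules
\begin{equation}\label{repl}
\frac{\tG,\theta\To\tD}{\tG,\phi\To\tD}\ \ (\phi\to\theta\in L),
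\qquad\qquad
\frac{\tG\To\theta,\tD}{\tG\To\phi,\tD}\ \ (\theta\to\phi\in L)
\end{equation}
with $V(\theta)\subseteq V(\phi)$. In the single-conclusion format, $\tD$ is omitted from the second rule. The calculus $G_L$ is semi-analytic, and its rules preserve $L$-validity. To prove a nonempty $L$-valid sequent, take a cut-free proof of the sequent in condition 3 and apply \eqref{repl} $n$ times.
\end{proof}

The calculus $G_L$ is infinite. In most cases of interest it can be replaced by a finite one.

\begin{thm}\label{finite}
Suppose that $I$ is finite and that $L$ is the least logic containing some finite set $\mathrm{Ax}$. If $L$ has the BIP, then it has a finite semi-analytic calculus.
\end{thm}
\begin{proof}
We simulate \eqref{repl} with finitely many rules. Put $\chi^-=\chi\wedge1$ and $[\chi]=(\chi\to\chi)^-$. The formula $[\chi]$ is equivalent to $1$ in $\B$, and serves only to store $\chi$. Consider the following finitely many pairs $\mu\rhd\mu'$, where $p,q,x,y$ are atoms that do not occur in $\mathrm{Ax}$:
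\begin{enumerate}
\item $y\rhd[1]*y$.
\item $[\xi]*y\rhd[\xi']*y$, where $(\xi,\xi')$ is one of
\begin{gather*}
(x,\ y*x),\qquad(x,\ c*x),\\
((p\circ q)*x,\ p*x),\qquad((p\circ q)*x,\ q*x),\qquad(!^\alpha p*x,\ p*x),\\
(p*(q*x),\ (p\circ q)*x),\qquad(p*x,\ !^\alpha p*x),
\end{gather*}
for a constant $c$, a binary connective $\circ$ and $\alpha\in I$.
\item $[A*1]*y\rhd A^-*y$, for $A\in\mathrm{Ax}$.
\item $p^-*((p\to q)^-*y)\rhd q^-*y$ and $p^-*(q^-*y)\rhd(p\wedge q)^-*y$.
\item $(p\to q)^-*p\rhd q$.
\end{enumerate}
Each pair satisfies $\mu\to\mu'\in L$ and $V(\mu')\subseteq V(\mu)$. Let $\rhd^*$ be the reflexive and transitive closure of the set of their substitution instances.

First, if $V(\chi)\subseteq V(\psi)$, then $[\xi]*\psi\rhd^*[\chi*\xi]*\psi$ for every $\xi$. This follows by induction on $\chi$, using the pairs in 2. For an atom, copy $\psi$ and descend to an occurrence of the atom. For a constant, use the second pair. For a compound formula, produce its arguments and combine them.

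Second, if $\tau\in L$ and $V(\tau)\subseteq V(\psi)$, then $\psi\rhd^*\tau^-*\psi$. To see this, derive $\tau$ from instances of $\mathrm{Ax}$ by modus ponens and adjunction, and replace all atoms outside $V(\tau)$ by $1$. We argue by induction on this derivation, for all $\psi$ containing its atoms. For an instance of an axiom, use 1, the first claim, and 3. For modus ponens from $\rho$ and $\rho\to\rho'$, the induction hypothesis and 4 give
\[
\psi\rhd^*(\rho\to\rho')^-*\psi\rhd^*\rho^-*((\rho\to\rho')^-*\psi)\rhd^*\rho'^-*\psi .
\]
Adjunction is handled in the same way by the other pair in 4.

Consequently, if $\phi\to\theta\in L$ and $V(\theta)\subseteq V(\phi)$, then $\phi\rhd^*(\phi\to\theta)^-*\phi\rhd^*\theta$. So the finitely many left rules \eqref{repl} for the pairs $\mu\rhd\mu'$ simulate all the left rules.

For the right rules, add the semi-analytic rule that infers $\tG\To p,\tD$ from $\tG,[p]\To p,\tD$, omitting $\tD$ in the single-conclusion format. It preserves $L$-validity. Let $\theta\to\phi\in L$ and $V(\theta)\subseteq V(\phi)$. From $\Gamma\To\theta,\Delta$ we get $\Gamma,\theta\to\phi\To\phi,\Delta$ by $(L{\to})$. Since $[\phi]\to(\theta\to\phi)\in L$, a left rule gives $\Gamma,[\phi]\To\phi,\Delta$. The new rule then gives $\Gamma\To\phi,\Delta$.
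\end{proof}

For logics with an involutive negation, the format does not matter.

\begin{cor}\label{format}
Let $L$ contain $\mathsf{CFL_e}$, or $\mathsf{MALL}$ in the bounded language. Then $L$ has a single-conclusion semi-analytic calculus if and only if it has a multi-conclusion one.
\end{cor}
\begin{proof}
We compare locality in the two formats. Suppose $L$ is local in the single-conclusion format and $\Gamma\To\Delta$ is $L$-valid. The sequent $\Gamma,\neg\Delta\To$ is $L$-valid and has the same local theorems. Cutting a local derivation of it with the sequents $\To\delta,\neg\delta$, for $\delta\in\Delta$, gives $\Gamma\To\Delta$.

Conversely, suppose $L$ is local in the multi-conclusion format. Let $S=(\Gamma\To\Delta)$ be $L$-valid and single-conclusion, and take the cut-free proof of $T,\Gamma\To\Delta$ from Lemma~\ref{ded}. Every formula $\xi$ in it is covered by $S$, so $\neg\neg\xi\to\xi\in\Loc_L(S)$. Thus $\Pi,\neg\xi\To$ and $\Pi\To\xi$ are interderivable from $\Loc_L(S)$ in the single-conclusion base calculus.

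By induction, for every sequent $\Pi\To\Lambda$ of the proof, $\Pi,\neg\Lambda\To$ is derivable in this way. Indeed, each premise of a rule of $\B_L$ has at most one succedent formula outside its context. Move that formula back to the right, apply the single-conclusion rule, and move the resulting succedent formula, if any, to the left. At the root, move $\Delta$ back and cut out $T$.
\end{proof}

\section{Applications}\label{apps}

We now decide locality in the families considered in \cite{AJ}. In each proof, $X_1,\dots,X_k$ are the sets of atoms of the formulas of a given sequent, and $X$ is their union. A \emph{valuation} on a finite set of atoms is a map to $\{0,1\}$, and $\chi_u$ is the conjunction of literals describing the valuation $u$. We write $\rs$ for restriction, applied elementwise to sets of valuations and to families of such sets. The bound $\omega$ means no bound.

\begin{lem}\label{flip}
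Let $U$ be a set of valuations on $X$, let $u\in U$ and $b\in\{1,2,\omega\}$, and suppose $|U\rs X_i|\le b$ for all $i$. Then there is a set $U'\ni u$ of valuations on $X$ with $|U'|\le b$ and $U'\rs X_i=U\rs X_i$ for all $i$.
\end{lem}
\begin{proof}
If $b\neq2$, take $U'=U$. If $b=2$, take $U'=\{u,u'\}$, where $u'$ differs from $u$ exactly on the atoms that are not constant on $U$. This works because, when $U\rs X_i$ has two elements, they differ exactly on the non-constant atoms of $X_i$.
\end{proof}

\subsection{Superintuitionistic logics}

In this subsection and in Subsection~\ref{s4}, we identify $*$, $1$ and $0$ with conjunction, truth and falsity. By Maksimova's theorem \cite{Max}, the consistent superintuitionistic logics with the CIP are $\IPC$, $\KC$, the G\"odel--Dummett logic $\mathsf G$, $\Bd$, $\GSc$, $\Sm$ and $\CPC$. The logic $\KC=\IPC+\neg p\vee\neg\neg p$ is the logic of the finite rooted posets with a top. A \emph{fork} is a root lying below a nonempty antichain of leaves. The logics $\Bd$, $\GSc$ and $\Sm$ are locally tabular, and are the logics of the finite forks with at most $b$ leaves for $b=\omega$, $2$ and $1$, respectively.

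\begin{thm}\label{si}
These seven logics are local in the single-conclusion format.
\end{thm}
\begin{proof}
The logic $\IPC$ is local by Theorem~\ref{main}, since cut-free $\mathbf{LJ}$ is semi-analytic. Let $L$ be one of the others. Suppose $S=(\Gamma\To\Delta)$ is a nonempty sequent that does not follow in $\IPC$ from $\Loc_L(S)$. By Lemma~\ref{change}, it suffices to show that $S$ is not $L$-valid.

For $\KC$, we use Hosoi's well-known argument. Take a finite Kripke model whose root forces $\Gamma$ and $\neg p\vee\neg\neg p$ for all $p\in X$, and does not force $\sum\Delta$. Its maximal points agree on $X$. Identifying them gives a countermodel with a top.

For the remaining logics, take a consistent prime $\IPC$-theory $P$ in the atoms $X$ that contains $\Loc_L(S)\cup\Gamma$ and is disjoint from $\Delta$. Its restriction $P_i$ to the formulas in $X_i$ is a prime $L$-theory. It suffices to find one model of $L$ whose theory in the atoms $X_i$ is $P_i$ for every $i$. Let $v$ be the valuation making exactly the atoms in $P$ true. For $\CPC$, the valuation $v$ is such a model.

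For $\mathsf G$, let $H$ be the Heyting algebra of formulas modulo $P$, and let $H_i$ be its subalgebra generated by $X_i$. Each $H_i$ is a chain, because $P_i$ is prime and contains the linearity axioms. Extend the order of $H$ on $\bigcup_iH_i$ to a linear order. The Heyting operations of a bounded chain are determined by its order. So each $H_i$ is a subalgebra of the resulting chain, which is the required model.

For $\Bd$, $\GSc$ and $\Sm$, let $F$ be the nonempty set of classical models of $P$. By local tabularity, $P_i$ is the theory of the root of a model on a fork with at most $b$ leaves. (A single point can be regarded as a fork with one leaf.) Its root has the valuation $v\rs X_i$. A valuation $f$ on $X_i$ occurs at a leaf iff $\neg\chi_f\notin P$, that is, iff $f\in F\rs X_i$. Lemma~\ref{flip} gives a set $F'$ of at most $b$ valuations with $F'\rs X_i=F\rs X_i$ for all $i$. In particular, every atom true under $v$ is true throughout $F'$. The fork with root $v$ and leaves $F'$ is the required model.
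\end{proof}

\subsection{Extensions of $\RM$}

The extensions of $\RM$ correspond to the varieties of Sugihara monoids. These are the idempotent, involutive, pointed commutative residuated lattices that are subdirect products of chains.

Every finitely generated Sugihara chain is isomorphic to some $\mathbb S_r$, the $r$-element chain with its order-reversing involution $\neg$. In $\mathbb S_r$, the constant $1$ is the least $x$ with $\neg x\le x$, and $0=\neg1$. Thus $0=1$ iff $r$ is odd. The product $x*y$ is the argument with the larger absolute value $|x|=x\vee\neg x$, and is $x\wedge y$ in case of a tie. Also, $x\to y=\neg(x*\neg y)$. Collapsing the two middle elements is a homomorphism $\mathbb S_4\to\mathbb S_3$.

Let $\mathsf{RM^e_r}$ be the logic of $\mathbb S_r$, and let $\mathsf{IUML^-}$ be the logic of the odd chains. By \cite[Theorem 4.9]{MM}, the consistent extensions of $\RM$ with the CIP are
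\begin{gather*}
\RM,\quad\mathsf{IUML^-},\quad\CPC,\quad\mathsf{RM^e_3},\quad\mathsf{RM^e_4},\\
\CPC\cap\mathsf{IUML^-},\quad\mathsf{RM^e_4}\cap\mathsf{IUML^-},\quad\CPC\cap\mathsf{RM^e_3}.
\end{gather*}
By J\'onsson's lemma, each of the corresponding varieties has the following property: for each parity, either it contains all $\mathbb S_r$ of that parity, or those that it contains have $r\le4$.

\begin{thm}\label{rm}
These eight logics are local in both formats.
\end{thm}
\begin{proof}
Let $L$ be one of them and $\mathcal V$ its variety. By Corollary~\ref{format}, we may use the multi-conclusion format. Moving formulas to the left, it suffices to consider $S=(\phi_1,\dots,\phi_k\To\,)$. If $k=0$ and $S$ is $L$-valid, then $\iota(S)$ is itself a local theorem. So let $k\ge1$, and suppose $S$ is not locally derivable. We refute $S$ in $\mathcal V$.

By algebraic completeness of $\mathbf{CFL_e}$, there are a subdirectly irreducible involutive pointed commutative residuated lattice $\mathbb A$ and an assignment in it with two properties. All local theorems have values $\ge1$, and the values $a_i$ of the $\phi_i$ satisfy $a_1*\dots*a_k\not\le0$.

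The subalgebra $A_i$ generated by the values of $X_i$ belongs to $\mathcal V$, since it is a quotient of the free $\mathcal V$-algebra on $X_i$. In a subdirectly irreducible commutative residuated lattice, $x\vee y=1$ implies $x=1$ or $y=1$ \cite{GJKO}. As $\mathcal V$ satisfies $((x\to y)\wedge1)\vee((y\to x)\wedge1)=1$, each $A_i$ is a finite Sugihara chain. These chains have the same parity, because they share $0$ and $1$.

Call an element \emph{negative} if it is $\le0$. We claim that there is an index $j$ such that
\begin{equation}\label{top}
a_j\text{ is not negative, and }a_j\not\le\neg a_l\text{ for every negative }a_l.
\end{equation}
Otherwise, each non-negative $a_j$ has a negative partner $a_{l(j)}$ with $a_j*a_{l(j)}\le0$. Since the $a_l$ are idempotent, $a_1*\dots*a_k$ is the product of the negative $a_l$ and of the elements $a_j*a_{l(j)}$. This is a nonempty product of negative elements. It is therefore negative, as $0*0=0$, which is a contradiction.

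Let $U=\bigcup_iA_i$. It suffices to find a map $h$ from $U$ to a member of $\mathcal V$ that is a homomorphism on every $A_i$ and satisfies $h(a_1)*\dots*h(a_k)\not\le0$. There are three cases.

\smallskip\noindent
$\circ$ \emph{$\mathcal V$ contains all finite chains of the relevant parity.} Let $U^+=\{u\in U\mid u\ge1\}$. Extend its order to a linear order in which every $u$ with $a_j\not\le u$ precedes $a_j$. This is possible because these elements form a downset. Place $\neg U^+$, in the reverse order, below $U^+$. The two parts meet at most in the element $0=1$. This makes $U$ a Sugihara chain in $\mathcal V$ with every $A_i$ as a subalgebra. By \eqref{top}, the absolute value of $a_j$ now exceeds that of every negative $a_l$. So the product is not negative, and we take $h$ to be the identity.

\smallskip\noindent
$\circ$ \emph{All $A_i$ have at most four elements, and no $a_l$ is negative.} Map $U$ to a largest $A_i$ by fixing $0$ and $1$, sending the elements above $1$ to the top, and sending those below $0$ to the bottom. This is an embedding on every $A_i$. The product is one of its factors, so it is not negative.

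\smallskip\noindent
$\circ$ \emph{All $A_i$ have at most four elements, and some $a_l$ is negative.} Then $\neg a_l\ge1$, so \eqref{top} gives $a_j>1$. Hence $A_j$ is $\mathbb S_3$ or $\mathbb S_4$, and $\mathbb S_3\in\mathcal V$. Define $h:U\to\mathbb S_3$ by sending $a_j$ to the top, $\neg a_j$ to the bottom, and everything else to the middle. On a chain containing $a_j$, this is an isomorphism or the quotient map $\mathbb S_4\to\mathbb S_3$. On the other chains, it is the constant homomorphism. By \eqref{top}, none of $a_1,\dots,a_k$ equals $\neg a_j$. So the product is the top element.
\end{proof}

\subsection{Normal extensions of $\Sf$}\label{s4}

There is now one modality, written $\Box$, and frames are preorders. A cluster is \emph{final} if it sees no other cluster, and \emph{inner} otherwise. Let $\Lambda$ be a superintuitionistic logic and $m,n\in\{1,2,\omega\}$. Let $\mathcal K(\Lambda,m,n)$ be the class of finite rooted frames whose poset of clusters validates $\Lambda$, whose final clusters have at most $m$ points, and whose inner clusters have at most $n$ points. Write $\M(\Lambda,m,n)$ for the logic of this class. It is denoted by $\Gamma(\Lambda,m,n)$ in \cite{GM,SV}.

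\begin{thm}[Maksimova, see \cite{GM}; Santschi and Vooijs \cite{SV}]\label{list}
The consistent normal extensions of $\Sf$ with the CIP are the following $36$ logics $\M(\Lambda,m,n)$, with $m,n\in\{1,2,\omega\}$:
\begin{itemize}
\item $\Lambda\in\{\IPC,\KC\}$, with any $m$ and $n$ ($18$ logics);
\item $\Lambda\in\{\Bd,\GSc,\Sm\}$, with $m=1$ or $n=1$ ($15$ logics);
\item $\Lambda=\CPC$, with any $m$, where $n$ is irrelevant ($3$ logics).
\end{itemize}
\end{thm}

The contribution of \cite{SV} is the CIP for the six logics of the first group with $n=2$. For our purposes, locality takes the following form.

\begin{lem}\label{crit}
A consistent normal logic $L\supseteq\Sf$ is local, in either format, if and only if the following holds. Whenever $\phi_1\wedge\dots\wedge\phi_k$ is $L$-inconsistent, there are $\tau_i\in L$ with $V(\tau_i)\subseteq V(\phi_i)$ such that $\bigwedge_i(\phi_i\wedge\tau_i)$ is $\Sf$-inconsistent.
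\end{lem}
\begin{proof}
Necessity follows from Lemma~\ref{ded}, since $\B_L$ is sound for $\Sf$. The logic $\Sf$ has a semi-analytic calculus \cite[Corollary 6.1]{AJ}, so it is local. Sufficiency now follows from Lemma~\ref{change}, after moving succedent formulas to the left.
\end{proof}

We begin with the negative result.

\begin{thm}\label{neg}
The following eight logics have the CIP but are not local. Hence they have no generalized semi-analytic calculus in either format.
\begin{enumerate}
\item[(i)] $\M(\GSc,m,1)$, for $m\in\{2,\omega\}$.
\item[(ii)] $\M(\Lambda,m,2)$, for $\Lambda\in\{\IPC,\KC\}$ and $m\in\{1,2,\omega\}$.
\end{enumerate}
\end{thm}
\begin{proof}
The CIP holds by Theorem~\ref{list}. We refute the condition of Lemma~\ref{crit}.

(i) Put $\phi(p,q)=\Diamond\Box(p\leftrightarrow q)\wedge\Diamond\Box\neg(p\leftrightarrow q)$, and consider
\[
\phi(p,q),\qquad\phi(q,r),\qquad\phi(r,p).
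\]
Suppose all three hold at the root of a finite model with at most two final clusters. Then there are exactly two final clusters. Each of the three biconditionals is true throughout one of them and false throughout the other. So if $e$ of the biconditionals fail in the first cluster, then $3-e$ fail in the second. But at any point an even number of them fail. Hence the three formulas are jointly $L$-inconsistent.

Now take a root, with any valuation, below three final clusters whose valuations of $(p,q,r)$ are
\[
\{100,011\},\qquad\{010,101\},\qquad\{001,110\}.
\]
All three formulas hold at the root. If we keep only two of the atoms, then two of the three clusters carry the same valuations and can be identified. So each two-atom reduct is bisimilar to a model on a frame in $\mathcal K(\GSc,2,1)$. Thus every theorem of $L$ in at most two of the atoms also holds at the root, and no suitable $\tau_i$ exist.

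\smallskip
(ii) Consider the five formulas
\begin{gather*}
\phi_0=a\wedge\Box\Diamond\Box\neg a,\qquad
\phi_4=\Box\bigwedge_{1\le j<l\le3}\neg(p_j\wedge p_l),\\
\phi_j=\Box(a\to\Diamond(a\wedge p_j))\quad(j=1,2,3).
\end{gather*}
Suppose they hold at the root of a finite model. Choose a cluster $C$ maximal among those containing a point that satisfies $a$. By $\phi_1,\phi_2,\phi_3$ and maximality, each $p_j$ holds somewhere in $C$. By $\phi_4$, the cluster $C$ has at least three points. By $\phi_0$, it is inner. So the five formulas are jointly $L$-inconsistent.

Let $\tau_0,\dots,\tau_4\in L$ with $V(\tau_j)\subseteq V(\phi_j)$, and let $d$ be the modal depth of $\tau_4$. Take a root cluster $\{x_1,x_2,x_3\}$ below a chain of singleton clusters
\[
y_{3d+3}<\dots<y_2<y_1 .
\]
Let $a$ hold exactly in the root cluster. Let $p_j$ hold exactly at $x_j$ and at the $y_l$ with $l\equiv j\pmod 3$. All five formulas hold at $x_1$.

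In the reduct to $\{a,p_j\}$, the two root points refuting $p_j$ can be identified. The resulting frame lies in $\mathcal K(\KC,1,2)$, so it validates $L$. Hence $\tau_0,\dots,\tau_3$ hold at $x_1$.

For $\tau_4$, we show the following by induction on $e\le d$: two points outside $\{y_1,\dots,y_{3e}\}$ that satisfy the same $p_j$ agree on all formulas in $p_1,p_2,p_3$ of depth at most $e$. The case $e=0$ is clear. For the step, two points outside $\{y_1,\dots,y_{3e+3}\}$ both see all of $y_1,\dots,y_{3e+3}$. By the induction hypothesis, every point of the model agrees up to depth $e$ with one of these $3e+3$ points. So the two points agree on $\Box\psi$ whenever $\psi$ has depth at most $e$, which completes the step.

In particular, $x_1$ and $y_{3d+1}$ agree on $\tau_4$. The point $y_{3d+1}$ generates a chain of singleton clusters, which validates $L$. So $\tau_4$ holds at $x_1$, and $\bigwedge_j(\phi_j\wedge\tau_j)$ is $\Sf$-consistent.
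\end{proof}

\begin{rem}
The logic $\M(\GSc,2,1)$ is the logic of a single frame, a root below two final clusters of two points each. Being locally tabular and having the CIP, it also has uniform interpolation. So even uniform interpolation does not guarantee a semi-analytic calculus.
\end{rem}

These eight logics are the only exceptions.

\begin{thm}\label{pos}
The other $28$ logics of Theorem~\ref{list} are local.
\end{thm}
\begin{proof}
Let $L=\M(\Lambda,m,n)$ be one of them, and let $X_i=V(\phi_i)$. Assume that $\bigwedge_i(\phi_i\wedge\tau_i)$ is $\Sf$-consistent for all $\tau_i\in L$ with $V(\tau_i)\subseteq X_i$. By Lemma~\ref{crit}, it suffices to satisfy $\bigwedge_i\phi_i$ on a frame in $\mathcal K(\Lambda,m,n)$.

The logic $L$ is closed under necessitation, and $\Sf$ has the finite model property. So, given finitely many theorems of $L$, each with its atoms in one $X_i$, there is a finite model $M$ with root $w$ in which these theorems hold everywhere and all $\phi_i$ hold at $w$. We choose the theorems according to two cases.

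\medskip\noindent
$(i)$ \emph{$\Lambda\in\{\IPC,\KC\}$ and $n\in\{1,\omega\}$.} For each $i$, take the following formulas:
\begin{enumerate}
\item[(a)] $\Diamond\bigvee_U\Box\bigvee_{u\in U}\chi_u$, where $U$ ranges over the sets of at most $m$ valuations on $X_i$;
\item[(b)] if $\Lambda=\KC$, the formulas $\Diamond\Box\neg\chi_u\to\Box\Diamond\Box\neg\chi_u$, for all valuations $u$ on $X_i$;
\item[(c)] if $n=1$, for each subformula $\Box\psi$ of $\phi_i$, the formula
\[
\neg\psi\to\Diamond(\neg\psi\wedge\Box(\psi\to\Box\psi))\vee\Diamond\Box\Diamond\neg\psi.
\]
\end{enumerate}
These are theorems of $L$. For (a), pass to a final cluster. For (b), use that there is only one final cluster. For (c), pass to a maximal cluster containing a point that refutes $\psi$. If this cluster is final, the second disjunct holds. Otherwise it is a singleton, and the first disjunct holds.

By (a), each final cluster of $M$ carries at most $m$ valuations on $X_i$. If $\Lambda=\KC$, then by (b) all final clusters carry the same valuations on $X_i$. We modify $M$ in three steps.

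First, if $n=1$, delete all edges between distinct points of the same inner cluster. The result is a preorder with the same final clusters. We show by induction that the subformulas of the $\phi_i$ keep their truth values. This could fail at a point $x$ and a subformula $\Box\psi$ only in the following situation: $x$ lies in an inner cluster $C$ of $M$, the formula $\psi$ holds at $x$ and strictly above $C$, and $\psi$ fails at some $y\in C$. Apply (c) at $y$ in $M$. The second disjunct is false, as $\psi$ holds in all final clusters above $C$. So a point of $C$ satisfies $\Box(\psi\to\Box\psi)$. Then $x$ satisfies $\Box\psi$ in $M$, which contradicts the choice of $y$.

Second, use Lemma~\ref{flip} to replace each final cluster by one with at most $m$ points and the same valuations on each $X_i$. Keep $w$ if it lies in that cluster. The new cluster is seen by the same inner points as the old one.

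Third, if $\Lambda=\KC$, keep just one final cluster and let all inner points see it.

For each $i$, the last two steps produce an $X_i$-bisimilar model. The bisimulation is the identity on inner points. It relates two final points when they agree on $X_i$ and their clusters carry the same valuations on $X_i$. So every $\phi_i$ still holds at $w$, and $w$ generates a frame in $\mathcal K(\Lambda,m,n)$.

\medskip\noindent
$(ii)$ \emph{$\Lambda\in\{\Bd,\GSc,\Sm,\CPC\}$.} Here $L$ has finite depth, so it is locally tabular \cite{CZ}. Choose representatives of the finitely many formulas in $X_i$ modulo $L$. Take the equivalences that identify each atom, each constant, and each connective applied to representatives with its representative. Since these hold throughout $M$, so do all theorems of $L$ in the atoms $X_i$.

By local tabularity, the theory of $w$ in the atoms $X_i$ is then the theory of a root $w_i$ of a model $M_i$ on a frame in $\mathcal K(\Lambda,m,n)$. Both models are finite, so $(M,w)$ and $(M_i,w_i)$ are $X_i$-bisimilar. We construct one model on a frame in the class that is $X_i$-bisimilar to $(M_i,w_i)$ for every $i$. Let $v$ be the valuation of $w$ on $X$.

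If $\Lambda=\CPC$, each $M_i$ is a single cluster. Apply Lemma~\ref{flip} to $v$ and the set of all valuations occurring in $M$. The resulting set, viewed as a cluster, is the required model.

Now let $\Lambda$ be $\Bd$, $\GSc$ or $\Sm$. The model will consist of a root cluster below an antichain of final clusters.

\smallskip\noindent
$\circ$ \emph{The final clusters.} Let $\mathcal F$ be the family of the sets of valuations carried by the final clusters of $M$. A set $U$ of valuations on $X_i$ is carried by a final cluster iff the root satisfies $\Diamond\Box(\bigvee_{u\in U}\chi_u\wedge\bigwedge_{u\in U}\Diamond\chi_u)$. Hence $\mathcal F\rs X_i$ is the corresponding family for $M_i$.

Use Lemma~\ref{flip} to replace each member of $\mathcal F$ by a set of at most $m$ valuations. If $\Lambda=\Sm$, each $\mathcal F\rs X_i$ has one member, and we keep just one member of $\mathcal F$. If $\Lambda=\GSc$, then $m=1$, because the logics in Theorem~\ref{neg}(i) are excluded. In that case the members of $\mathcal F$ are singletons, and we apply Lemma~\ref{flip} to $\bigcup\mathcal F$ with $b=2$. In all cases we obtain a family $\mathcal F'$ with $\mathcal F'\rs X_i=\mathcal F\rs X_i$ for all $i$ that meets the bounds on the number and size of final clusters.

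\smallskip\noindent
$\circ$ \emph{The root cluster when $n=1$.} Take one point with valuation $v$ below the clusters in $\mathcal F'$. This model is clearly $X_i$-bisimilar to $M_i$ if $M_i$ has an inner root. If $M_i$ is a single cluster, then all members of $\mathcal F'$ restrict to its set of valuations, which contains $v\rs X_i$. Relating all points that agree on $X_i$ is then a bisimulation.

\smallskip\noindent
$\circ$ \emph{The root cluster when $n\ne1$.} Then $m=1$. Let $C_i$ be the set of valuations in the root cluster of $M_i$. Call an atom \emph{stable} at a point if it has the same value at all points seen from there. For $x\in M$, define a valuation $c_x$ on $X$: it agrees with $v$ on the atoms stable at $x$, and with $x$ on the others. Let $C=\{c_x\mid x\in M\}$. Note that $c_w=v$.

We claim that $C\rs X_i=C_i$. Every $x\in M$ is $X_i$-bisimilar to some $y\in M_i$, and every $y\in M_i$ arises in this way. Suppose $y$ is in the root cluster. An atom of $X_i$ that is stable at $x$ is then constant on $M_i$, so $x$ and $v$ agree on it. Hence $c_x\rs X_i$ is the valuation of $y$. If $y$ is not in the root cluster, it is a final singleton. Then all atoms of $X_i$ are stable at $x$, and $c_x\rs X_i=v\rs X_i\in C_i$. This proves the claim.

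By Lemma~\ref{flip}, we may replace $C$ by a set of at most $n$ valuations that contains $v$ and has the same restrictions. Put this cluster below the points of $\mathcal F'$. The result is $X_i$-bisimilar to $M_i$ for every $i$. This includes the case that $M_i$ is a single point, where all atoms of $X_i$ are constant.
\end{proof}

We can now replace all the bounds of \cite{AJ} mentioned in the Introduction by exact values.

\begin{cor}\label{count}
The number of consistent extensions (normal ones, in the modal cases) that have a single-conclusion semi-analytic calculus is as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Extensions of & $\mathsf{IMTL}$ & \textsf{\L} & $\mathsf{BL}$ & $\RM$ & $\IPC$ & $\Sf$ & $\mathsf{Grz}$\\
\hline
Exact number & $1$ & $1$ & $3$ & $8$ & $7$ & $28$ & $6$\\
\hline
\end{tabular}
\end{center}
All these calculi can be taken finite. Except in the columns for $\mathsf{BL}$ and $\IPC$, the same holds for multi-conclusion calculi. No other consistent logic in these families has even a generalized semi-analytic calculus.
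\end{cor}
\begin{proof}
By Theorem~\ref{main}, only logics with the CIP need to be considered. Above $\mathsf{IMTL}$ or \textsf{\L}, the only candidate is $\CPC$. Above $\mathsf{BL}$, the candidates are $\mathsf G$, $\Sm$ and $\CPC$ \cite{MM,Mon}. Above $\mathsf{Grz}$, they are the six logics of Theorem~\ref{list} with $m=n=1$. The numbers now follow from Theorems~\ref{si}, \ref{rm}, \ref{neg} and \ref{pos}, and the multi-conclusion claim from Corollary~\ref{format}.

For finiteness we use Theorem~\ref{finite}. The seven superintuitionistic logics are finitely axiomatizable. So are the eight extensions of $\RM$: they are $\RM$, $\mathsf{IUML^-}$, logics of finite algebras, and intersections of two of these, and such intersections preserve finite axiomatizability over $\mathsf{FL_e}$ \cite{GJKO}. The modal logics are finitely axiomatizable as normal logics \cite{GM}. Take a finite normal axiomatization that includes classical logic and the axioms of $\Sf$. Prefixing $\Box$ to each axiom and retaining $\Box p\to p$ makes the necessitation rule redundant, so Theorem~\ref{finite} applies to them too.
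\end{proof}

\section{Conclusion and future work}

The logics with a semi-analytic calculus are exactly those with base interpolation. This property is strictly stronger than Craig interpolation, and the class is unchanged by admitting analytic cuts or dominated rules. Above $\IPC$, $\RM$ and $\mathsf{Grz}$ the two interpolation properties coincide. Above $\Sf$ they differ on exactly eight normal logics.

The calculi of Theorems~\ref{main} and \ref{finite} are not terminating, and we make no claim that they are useful for proof search. They show that any further non-existence theorem for the logics counted in Corollary~\ref{count} must use a condition beyond semi-analyticity and finiteness. Characterizing the logics with a \emph{terminating} semi-analytic calculus, as studied in \cite{Iem,AJu}, is therefore a natural next problem. Our examples separating the CIP from the BIP are all modal, and we do not know whether the two properties differ for some extension of $\mathsf{FL_e}$ without modalities.

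\end{document}
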